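# A Short Proof That Constant Advice Suffices for Removable Online Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer, Frei and Rossmanith proved that, for every ε > 0, online knapsack with removal and arbitrary item values has a strictly (1+ε)-competitive algorithm that reads a constant number of advice bits. We give a short, self-contained proof. It rests on one eviction rule, similar to Belady's rule for paging, which treats items of high and low value alike. The algorithm reads O(ε⁻¹ log ε⁻¹) advice bits.

## 1. Introduction

### The problem

Items arrive one at a time. Item $x$ has a real size $s(x)>0$ and a real value $v(x)>0$, and we extend $s$ and $v$ additively to sets. A set is *feasible* if its size is at most 1. Items of size greater than 1 can be ignored, so we assume there are none.

An online algorithm maintains a feasible set $T$, initially empty. When $x$ arrives, it replaces $T$ by a feasible subset of $T\cup\{x\}$. Thus a rejected or removed item is lost for good. The algorithm knows neither the number of items nor any bound on their values. It may read *advice* bits written by an oracle that knows the whole input. We write $\mathrm{OPT}$ for the largest value of a feasible set of input items.

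**Theorem.** *For every $\varepsilon\in(0,1/2]$ there is a deterministic online algorithm that reads $O(\varepsilon^{-1}\log\varepsilon^{-1})$ advice bits and, on every input, ends with a set $T$ satisfying $\mathrm{OPT}\le(1+\varepsilon)\,v(T)$.*

The case $\varepsilon=1/2$ covers all larger $\varepsilon$.

### Previous results

Iwama and Taketomi [7] introduced online knapsack with removal. For arbitrary values, no deterministic algorithm without advice has a bounded competitive ratio [8]. Without removal, a bounded ratio requires $\Omega(\log n)$ advice bits on inputs of $n$ items [3].

That constant advice suffices with removal is the main theorem of Böckenhauer, Frei and Rossmanith [2]. They do not optimize the constant. Their count is cubic in a parameter $m\le32/\varepsilon^2$, which gives $O(\varepsilon^{-6})$ bits. Their lower bounds show that $\log_2(1/\varepsilon)-O(1)$ bits are necessary.

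Theirs is the only earlier proof that I know of. It uses:

- slots for the high-value items and a separate, capped greedy procedure for the low-value items;
- a virtual algorithm that may split an item;
- an actual algorithm that imitates the virtual one, with further advice and a second induction;
- a level system with two triggers, driven by a precise estimate of the optimum;
- a separate algorithm for inputs dominated by low-value items.

### What is new

The new ingredient is the eviction rule of Section 2 and its analysis (Lemma 1), which replace the first three components above. Our quotas are expressed in a unit that the algorithm knows exactly, so a crude upper bound on OPT is enough. This reduces the fourth component to a plain restart and removes the fifth. The smaller advice bound is a by-product. The proof uses no external result.

The other ideas are known.

- Rounding the high values and taking low-value items by density goes back to Ibarra and Kim [6] and Dantzig [4]. Han, Kawase, Makino and Yokomaku [5] use similar classes online, with a large buffer.
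- Two ideas come from [2]. The advice lists the classes of the high-value items of a good solution in arrival order, along with the rounded value collected between them. Also, the scale of the values is sent modulo a constant, and the algorithm restarts when its guess proves too low.
- The eviction rule is modelled on Belady's furthest-in-the-future rule [1].

## 2. The eviction rule

Suppose that the input items are divided into *classes* and that each class is linearly ordered from best to worst. The algorithm can recognize the class of an item and compare any two items of the same class that it has seen.

A *plan* is a list $(c_1,a_1),\dots,(c_L,a_L)$, where each $c_j$ is a class and each $a_j$ is a nonnegative integer. It should be read as "collect value $a_1$ in class $c_1$, then value $a_2$ in class $c_2$, and so on." The *quota* of class $c$ after $j$ steps of the plan is

$$q_j(c)=\sum_{i\le j,\ c_i=c}a_i\qquad(0\le j\le L).$$

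Quotas start at 0 and never decrease. Step $j$ changes only the quota of class $c_j$.

> **Algorithm EVICT**, given a plan. When an item arrives, add it tentatively to $T$. Then repeat the following while $s(T)>1$.
>
> 1. For each class $c$ present in $T$, let $x_c$ be its worst item in $T$, and let $r(c)$ be the total value of its other items in $T$. Define its *horizon* by
> $$h(c)=\max\{\,j\in\{0,\dots,L\} : q_j(c)\le r(c)\,\}.$$
> 2. Evict $x_c$ from a class $c$ of largest horizon, breaking ties in any fixed way.

In words, we evict the item whose absence the plan would notice last. The knapsack itself is updated only when the loop ends, so this is a legal online algorithm for every plan. It never needs to know how far the plan has progressed.

Call a set $S$ of input items a *target* if it is feasible and meets each class in an initial segment. That is, whenever $S$ contains an item, it contains all better items of the same class.

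**Lemma 1.** *Let $S$ be a target. Suppose the input is cut into consecutive, possibly empty blocks $B_1,\dots,B_L$ such that all items of $S\cap B_j$ lie in one class $c_j$. Put $a_j=\lfloor v(S\cap B_j)\rfloor$. With this plan, EVICT ends with $v(T)\ge v(S)-L$.*

**Proof.** At any moment, let $g(c)$ be the total value of the class-$c$ items in $T\cap S$. We show by induction on $p$ that

$$g(c)\ge q_p(c)\quad\text{for all classes } c \text{ at the end of block } p. \tag{1}$$

For $p=L$ this gives $v(T)\ge\sum_j a_j\ge v(S)-L$, as required. For $p=0$, meaning the start of the input, (1) is trivial. Let $p\ge1$.

*Claim. Suppose that $g(c)\ge q_{p-1}(c)$ for all $c$ just before an eviction, and that the evicted item $x_d$ lies in $S$. Then $g(d)\ge q_p(d)$ just after the eviction.*

Consider $T$ just before the eviction. Since $x_d\in S$ and $S$ is a target, all class-$d$ items of $T$ lie in $S$. The new value of $g(d)$ will therefore be $r(d)$, and it suffices to show that $h(d)\ge p$.

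The set $T$ is infeasible and $S$ is feasible, so $T$ contains an item outside $S$. This item lies in some class $c\ne d$. The worst item $x_c$ of that class is then also outside $S$, so $r(c)\ge g(c)\ge q_{p-1}(c)$. By the choice of $d$,

$$h(d)\ge h(c)\ge p-1.$$

At least one of the two classes $c,d$ differs from $c_p$. Its quota does not change at step $p$, so its horizon is at least $p$. In either case $h(d)\ge p$, which proves the claim.

By induction, $g\ge q_{p-1}$ holds in every class at the start of block $p$. Only evictions of items of $S$ decrease $g$, so by the claim it holds throughout the block.

Now fix a class $d$. If a class-$d$ item of $S$ is evicted during block $p$, then $g(d)\ge q_p(d)$ after the last such eviction, and hence at the end of the block. Otherwise $g(d)$ grows during the block by the full value of the class-$d$ items of $S\cap B_p$, which is at least $q_p(d)-q_{p-1}(d)$. In both cases (1) follows. ∎

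## 3. When an upper bound on the optimum is known

Fix an integer $N\ge2$. Given a number $U>0$, measure values in units of $U/N^2$ and define classes as follows.

- Items of value less than $N$ are *cheap*. They form class 0, ordered by decreasing density $v(x)/s(x)$.
- All other items are *precious*. A precious item $x$ belongs to class $\lfloor v(x)\rfloor$. Each of these classes is ordered by increasing size.

Ties are broken by arrival time. Let $\mathrm{EVICT}(U,\pi)$ denote the algorithm with these classes and the plan $\pi$.

**Lemma 2.** *For every input with $\mathrm{OPT}\le U$ there is a plan $\pi$, consisting of $2N+1$ pairs of integers from $\{0,\dots,N^2\}$, such that $\mathrm{EVICT}(U,\pi)$ ends with value at least $\mathrm{OPT}-5U/N$.*

**Proof.** In our units $\mathrm{OPT}\le N^2$, and we may lose $5N$. Every feasible set contains at most $N$ precious items.

Let $O$ be an optimal set and $O_c$ its part in class $c$. Let $S_c$ be the longest initial segment of class $c$ with $s(S_c)\le s(O_c)$. Then $S=\bigcup_c S_c$ is a target.

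A precious class $c$ is ordered by size, so $|S_c|\ge|O_c|$. Hence

$$v(S_c)\ge c\,|O_c|\ge v(O_c)-|O_c|.$$

The precious classes together therefore lose at most $N$.

Class 0 also loses at most $N$. This is clear if $S_0$ is the whole class. Otherwise, let $P$ be $S_0$ together with the next item of the class, and let $\rho$ be the density of that item. Items of $P$ have density at least $\rho$, and all other cheap items have density at most $\rho$. So

$$v(P)-v(O_0)\ge\rho\,\bigl(s(P)-s(O_0)\bigr)>0,$$

and $v(S_0)>v(P)-N>v(O_0)-N$. Altogether, $v(S)\ge\mathrm{OPT}-2N$.

Cut the input immediately before and after each precious item of $S$. This gives at most $2N+1$ blocks, and in each block $S$ has either a single precious item or only cheap items. Append empty blocks to reach exactly $2N+1$, and take $c_j=0$ whenever $S\cap B_j$ is empty.

All entries of the plan in Lemma 1 are now at most $v(S)\le N^2$, and that lemma gives

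$$v(T)\ge\mathrm{OPT}-2N-(2N+1)\ge\mathrm{OPT}-5N. \qquad ∎$$

## 4. Proof of the theorem

We return to the original units of value. Let $N=2^k$ be the least power of two with $N\ge12(1+1/\varepsilon)$. We may assume that the input has $n\ge1$ items. Let $\mathrm{OPT}_t$ be the optimum of the first $t$ items, with $\mathrm{OPT}_0=0$. Let $U=2^e$, with $e\in\mathbb Z$, be the power of two satisfying

$$\mathrm{OPT}\le U<2\,\mathrm{OPT}.$$

**Advice.** The oracle sends the residue $e\bmod k$ and one plan $\pi$ of the form given in Lemma 2, chosen below. This takes

$$\lceil\log_2k\rceil+(4N+2)(2k+1)=O(\varepsilon^{-1}\log\varepsilon^{-1})$$

bits. The residue determines the grid

$$G=\{2^z : z\in\mathbb Z,\ z\equiv e \pmod k\}.$$

This grid contains $U$, and consecutive grid points differ by a factor of $N$.

**Algorithm.** When item $t$ arrives, compute $\mathrm{OPT}_t$ from all items seen so far, and let $U_t$ be the least point of $G$ with $U_t\ge\mathrm{OPT}_t$. If $t=1$ or $U_t\ne U_{t-1}$, empty the knapsack and start a fresh run of $\mathrm{EVICT}(U_t,\pi)$. Then pass item $t$ to the current run.

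**Analysis.** Every run is legal, whatever the plan, and only the last run determines the final value. The sequence $U_t$ is nondecreasing, and it ends at $U_n=U$ because $U/N<\mathrm{OPT}\le U$.

Suppose the last run starts at item $\tau$, and let $J$ be the input consisting of items $\tau,\dots,n$. If $\tau>1$, then $U_{\tau-1}$ is a grid point below $U$. In all cases, therefore, $\mathrm{OPT}_{\tau-1}\le U/N$. Deleting the items before $\tau$ from an optimal set loses at most this much, so

$$\mathrm{OPT}-U/N\le\mathrm{OPT}(J)\le U.$$

The suffix $J$ does not depend on $\pi$. The oracle can thus choose $\pi$ by applying Lemma 2 to $J$ and $U$. The last run then ends with

$$v(T)\ \ge\ \mathrm{OPT}(J)-\frac{5U}{N}\ \ge\ \mathrm{OPT}-\frac{6U}{N}\ \ge\ \Bigl(1-\frac{12}{N}\Bigr)\mathrm{OPT}\ \ge\ \frac{\mathrm{OPT}}{1+\varepsilon}. \qquad ∎$$

## 5. Remarks

**Why no item has to be split.** In [2], the advised value of the cheap items acts as a cap. Getting below a cap can cost a whole cheap item in every block, and these losses can add up to nearly the entire optimum. The virtual algorithm and its imitation are there to avoid that loss. Here a quota acts as a floor. The horizon is computed from the value that would remain *after* an eviction, and the claim in Lemma 1 shows that evicting a target item always leaves the current quota met. The only loss per block is the rounding of $a_j$.

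**Polynomial time.** Computing $\mathrm{OPT}_t$ is the only expensive step of the online algorithm. It can be replaced by the fractional optimum $F_t$ of the first $t$ items, which is found greedily [4]. The sequence $F_t$ is nondecreasing and satisfies $\mathrm{OPT}_t\le F_t\le2\,\mathrm{OPT}_t$. Define $U_t$ from $F_t$ and $U$ from $F_n$. Section 4 then applies with $U<4\,\mathrm{OPT}$, and doubling $N$ restores the guarantee.

**The remaining gap.** The number of advice bits needed for ratio $1+\varepsilon$ lies between $\log_2(1/\varepsilon)-O(1)$, by [2], and $O(\varepsilon^{-1}\log\varepsilon^{-1})$. We leave its exact order open.
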